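# H-compactness for fractional divergence-form problems with simultaneously varying coefficients and domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove H-compactness for the problems $-\operatorname{div}^s a_h(x,\nabla^s u_h)=f$ in $\Omega_h$, $u_h=0$ outside $\Omega_h$. The maps $a_h$ are monotone with $p$-growth, $1<p<\infty$, and may vary on all of $\mathbb R^n$. The sets $\Omega_h$ are arbitrary open subsets of a ball. The limit has the same structure constants and an additional zero-order term carried by a capacitary measure. For a fixed bounded open set we characterise the convergence completely, with no assumption on the boundary. This solves an open problem of Brusca, Caponi, Carbotti, Maione and Paronetto. For varying sets we find an effective coefficient that is neither the classical H-limit nor the weak limit.

## 1. Introduction

Let $0<s<1$, and let $D=\nabla^s$ be the Riesz fractional gradient,
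$$Du(x)=c_{n,s}\int_{\mathbb R^n}(u(y)-u(x))\frac{y-x}{|y-x|^{n+s+1}}\,dy ,$$
whose symbol is $i\xi|\xi|^{s-1}$. We study
$$-\operatorname{div}^s a_h(x,Du_h)=f\ \text{ in }\Omega_h,\qquad u_h=0\ \text{ in }\mathbb R^n\setminus\Omega_h. \tag{1}$$

### 1.1. Previous results

The known H-convergence results for (1) concern a fixed set $\Omega_h=\Omega$.

* Caponi, Carbotti and Maione [CCM, Theorem 3.1] proved H-compactness for linear laws $a_h(x,\xi)=A_h(x)\xi$, with $A_h$ prescribed outside $\Omega$.
* Buchinger, Burazin, Crnjac, Erceg, Jolić and Waurick [B+, Theorem 1.3] removed the prescription for linear laws, assuming $|\partial\Omega|=0$. The limit is the classical H-limit in $\Omega$ and the weak-* limit outside.
* Brusca, Caponi, Carbotti, Maione and Paronetto [BCCMP] treated monotone laws with $p\ge2$, prescribed outside $\Omega$. They state in their introduction that removing this prescription is open.
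* Douanla [Do] constructed correctors for linear periodic coefficients when $|\partial\Omega|=0$, and proved strong convergence of $Du_h$ outside $\Omega$. Remark 5.12 there notes that no fractional corrector result is available for general coefficients.

For varying constraints and a fixed fractional energy, Focardi [Fo] homogenised obstacle problems, and Lentz [Le] proved compactness of capacitary measures in the Hilbert case. For local equations, simultaneous variation of operators and domains was settled by Dal Maso and Murat [DM] and by Calvo Jurado and Casado Díaz [CC].

### 1.2. Setting

Fix $n\ge1$, $1<p<\infty$, $p'=p/(p-1)$ and a ball $B\subset\mathbb R^n$. Also fix $\alpha,\beta>0$, $\theta,\sigma\in(0,1]$ and $0\le m\in L^1(\mathbb R^n)$.

Our structure conditions are modelled on [CDD]. For $t\ge0$ and pairs $(\xi_1,\eta_1),(\xi_2,\eta_2)\in\mathbb R^k\times\mathbb R^k$, put
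$$d=(\eta_1-\eta_2)\cdot(\xi_1-\xi_2),\qquad e=t+\eta_1\cdot\xi_1+\eta_2\cdot\xi_2 .$$
The pairs are *$t$-compatible* if $d\ge0$, $\eta_i\cdot\xi_i\ge0$ and
$$|\xi_1-\xi_2|^p\le\alpha\, e^{1-\theta}d^{\theta},\qquad |\eta_1-\eta_2|^{p'}\le\beta\, e^{1-\sigma}d^{\sigma}. \tag{2}$$
If both pairs are also $t$-compatible with $(0,0)$, Young's inequality gives
$$\begin{gathered}|\xi_i|^p\le\alpha(t+\eta_i\cdot\xi_i),\qquad |\eta_i|^{p'}\le C(t+|\xi_i|^p),\\ |\eta_1-\eta_2|^{p'}\le C(t+|\xi_1|^p+|\xi_2|^p)^{1-\sigma/p}|\xi_1-\xi_2|^\sigma .\end{gathered}\tag{3}$$
A map $\mathbb R^k\to\mathbb R^k$ is *$t$-admissible* if it vanishes at $0$ and any two points of its graph are $t$-compatible.

Let $\mathcal M$ be the class of maps $a:\mathbb R^n\times\mathbb R^n\to\mathbb R^n$, measurable in $x$, such that $a(x,\cdot)$ is $m(x)$-admissible for a.e. $x$. This covers the following cases.

* For $p=2$, $\theta=\sigma=1$, $\alpha=1/\lambda$, $\beta=\Lambda$, the linear elements of $\mathcal M$ form exactly the class $\mathcal M(\lambda,\Lambda,\mathbb R^n)$ of [CCM].
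* For $p\ge2$, $\theta=1$, $\sigma=1/(p-1)$, we get conditions (M1)–(M3) of [BCCMP], with $m(x)$ in place of their additive constant $1$.
* The map $|\xi|^{p-2}\xi$ is covered for every $p$, with $\theta=\min(1,p/2)$ and $\sigma=\min(1,p'/2)$.

Let $H=H^{s,p}(\mathbb R^n)$, and let $\tilde u$ denote a quasi-continuous Borel representative of $u\in H$ (see §2). Following the local theory [DMo], a *relaxed problem* is a quadruple $\mathcal P=(a,b,E,\mu)$ in which:

* $a\in\mathcal M$, and $E\subset\overline B$ is a Borel set;
* $\mu$ is a $\sigma$-finite Borel measure concentrated on $E$ and vanishing on polar sets;
* $b:E\times\mathbb R\to\mathbb R$ is measurable in $x$, and $b(x,\cdot)$ is $0$-admissible for $\mu$-a.e. $x$.

Its energy space is
$$X(E,\mu)=\{u\in H:\ \tilde u=0\text{ q.e. outside }E,\ \tilde u\in L^p(\mu)\},$$
with norm $(\|Du\|_p^p+\int|\tilde u|^pd\mu)^{1/p}$. For $f\in H^*$, the Browder–Minty theorem gives a unique $u\in X(E,\mu)$ with
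$$\int_{\mathbb R^n}a(x,Du)\cdot Dv\,dx+\int_E b(x,\tilde u)\tilde v\,d\mu=\langle f,v\rangle\qquad\forall v\in X(E,\mu). \tag{4}$$
For open $\Omega\subset B$ we have $X(\Omega,0)=H_0^{s,p}(\Omega)$, the closure of $C_c^\infty(\Omega)$ in $H$ (Lemma 1). So (1) is the case $E=\Omega_h$, $\mu=0$. By the Hahn–Banach theorem, taking $f\in H^*$ is no restriction.

We say that $\mathcal P_h$ *converges* to $\mathcal P$ if, for every $f\in H^*$, the solutions satisfy
$$u_h\rightharpoonup u\ \text{ in }H,\qquad a_h(\cdot,Du_h)\rightharpoonup a(\cdot,Du)\ \text{ in }L^{p'}(\mathbb R^n;\mathbb R^n).$$
When all the problems have $E=\Omega$ and $\mu=0$, we say that $a_h$ *$H^s$-converges to $a$ on $\Omega$*. This is the convergence studied in [CCM, B+, BCCMP]. *Classical H-convergence* on a bounded open set $U$ is the same notion for the equations $-\operatorname{div}a_h(x,\nabla v_h)=g$ in $W_0^{1,p}(U)$; see [Ta].

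### 1.3. New results

**Theorem A.** *Every sequence of relaxed problems $(a_h,b_h,E_h,\mu_h)$ has a subsequence converging to a relaxed problem $(a,b,E,\mu)$, with the same $\alpha,\beta,\theta,\sigma,m$. The limit can be chosen with the following properties.*

1. *If $a_h$ H-converges classically to $a^{\rm cl}$ on a bounded open set $U$, then $a(x,\cdot)=a^{\rm cl}(x,\cdot)$ for a.e. $x\in E\cap U$.*
2. *Let $F$ be bounded and measurable with $|F\cap E_h|\to0$, and let $\xi\in\mathbb R^n$. If $a_h(\cdot,\xi)$ converges weakly in $L^{p'}(F)$, its limit is $a(\cdot,\xi)$.*
3. *If all $a_h,b_h$ are linear in the second variable, so are $a,b$.*

In particular, take arbitrary $A_h\in\mathcal M(\lambda,\Lambda,\mathbb R^n)$ and arbitrary open sets $\Omega_h\subset B$. A subsequence of (1) converges to $-\operatorname{div}^s(A\,Du)+b\,u\,\mu=f$, with $A\in\mathcal M(\lambda,\Lambda,\mathbb R^n)$ and $\lambda\le b\le\Lambda$. No drift and no new nonlocal interaction appears.

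**Theorem B.** *Let $\Omega$ be any nonempty bounded open set.*

1. *The class $\mathcal M$ is sequentially compact for $H^s$-convergence on $\Omega$, and limits are unique.*
2. *For $a_h,a\in\mathcal M$, $H^s$-convergence on $\Omega$ is equivalent to the following two conditions together: $a_h$ H-converges classically to $a$ on $\Omega$; and $a_h(\cdot,\xi)\rightharpoonup a(\cdot,\xi)$ in $L^{p'}(F)$ for every $\xi$ and every bounded measurable $F\subset\mathbb R^n\setminus\Omega$.*
3. *In that case $Du_h\to Du$ strongly in $L^p(\mathbb R^n\setminus\Omega)$, for every $f$.*
4. *Suppose moreover that $p=2$ and the laws are matrices $A_h,A\in\mathcal M(\lambda,\Lambda,\mathbb R^n)$. Let $\Omega'\Subset\Omega$ be open, and take $v^i\in C_c^\infty(\Omega)$ equal to $x_i$ on $\Omega'$. Let $C_h$ be the classical corrector, with columns $\nabla v_h^i$, where $v^i_h\in H^1_0(\Omega)$ solves $\operatorname{div}(A_h\nabla v_h^i)=\operatorname{div}(A\nabla v^i)$. Then $Du_h-C_hDu\to0$ in $L^1(\Omega')$.*

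Theorem B solves the open problem of [BCCMP], and does so for all $1<p<\infty$. It removes the hypothesis $|\partial\Omega|=0$ from the characterisation in [B+], and it supplies the general corrector result noted as missing in [Do].

The first two cases of Theorem A do not cover all of $\mathbb R^n$, and a third kind of limit does occur. To describe it, let $p=2$ and let $A\in\mathcal M(\lambda,\Lambda,\mathbb R^n)$ be $\mathbb Z^n$-periodic. Let $\omega$ be a nonempty periodic open set whose complement has positive measure. Let $W$ be the closure in $H^s(\mathbb T^n)$ of the smooth periodic functions supported in $\omega$. Define $\phi_\xi\in W$ and the matrix $A^\omega$ by
$$\int_{\mathbb T^n}A(\xi+D\phi_\xi)\cdot D\psi=0\quad\forall\psi\in W,\qquad A^\omega\xi=\int_{\mathbb T^n}A(\xi+D\phi_\xi). \tag{5}$$

**Theorem C.** *Let $\Omega_0,\Omega_1$ be open balls with disjoint closures. Put $\Omega_h=\Omega_0\cup(\Omega_1\cap h^{-1}\omega)$ and $A_h(x)=A(hx)$. Then (1) converges to the Dirichlet problem on $\Omega_0$ whose coefficient is the classical homogenised matrix $A^{\rm hom}$ on $\Omega_0$, the matrix $A^\omega$ on $\Omega_1$, and the mean $\langle A\rangle$ elsewhere. For $A(y)=(2+\cos2\pi y_1)^{-1}I$ and every such $\omega$,*
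$$A^{\rm hom}_{11}=\tfrac12<A^\omega_{11}<\tfrac1{\sqrt3}=\langle A\rangle_{11}.$$

The proof of Theorem A uses no maximum principle. We first compute the least cost of approximating a function under the constraints, which yields $(E,\mu)$. We then show that on $E$ this cost comes only from concentration, while oscillations are unconstrained. The two effects decouple and produce $b$ and $a$ respectively.

## 2. Tools

We use the following known facts, for $1<q<\infty$.

**(F1)** [SS, KS, AH]. The space $H^{s,q}$, normed by $\|u\|_q+\|Du\|_q$, is the Bessel potential space. That is, $\mathcal B=(1-\Delta)^{-s/2}$ is an isomorphism from $L^q$ onto $H^{s,q}$. For functions supported in a fixed ball, $\|u\|_q\le C\|Du\|_q$ and the embedding into $L^q$ is compact. If $sq>n$, then $H^{s,q}$ embeds into a Hölder space. For $\varphi\in C_c^\infty$,
$$\|D(\varphi u)-\varphi Du\|_q\le C_\varphi\|u\|_q. \tag{6}$$

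**(F2)** [KS, Proposition 3.1]. For $u\in H$ there is $\zeta\in W^{1,p}_{\rm loc}$ with $\nabla\zeta=Du$. For $v\in W^{1,p}(\mathbb R^n)$ there is $u\in H$ with $Du=\nabla v$ and $\|u\|_p\le C\|v\|_p^s\|\nabla v\|_p^{1-s}$.

**(F3)** Strichartz's theorem [St]. For a kernel $k\ge0$, put
$$\mathcal Sk(x)=\Big(\int_0^\infty\Big(\frac1{|B_r|}\int_{B_r(x)}k(x,y)\,dy\Big)^2\frac{dr}{r^{1+2s}}\Big)^{1/2}.$$
Write $\delta u(x,y)=u(y)-u(x)$ and $Su=\mathcal S|\delta u|$. A function $u\in L^q$ belongs to $H^{s,q}$ if and only if $Su\in L^q$, and $\|u\|_q+\|Su\|_q$ is an equivalent norm.

Consequently $\|\Psi(u_1,\dots,u_k)\|_H\le C\operatorname{Lip}(\Psi)\sum\|u_i\|_H$ for every Lipschitz $\Psi$ with $\Psi(0)=0$. Directly from the definition we also have
$$S(uv)\le\|v\|_\infty Su+|u|\,Sv. \tag{7}$$

**(F4)** [AH, §§2.3 and 6.1]. The terms "polar", "q.e." and "quasi-continuous" refer to the Bessel capacity $C_{s,p}$. Polar sets are Lebesgue null. Every $u\in H$ has a quasi-continuous representative, unique up to polar sets. Inequalities between such representatives that hold a.e. on an open set hold q.e. there. A convergent sequence in $H$ has a q.e. convergent subsequence.

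Given finitely many quasi-continuous functions and a polar set, the definitions provide open sets $O_k$ containing the polar set, such that the functions restricted to $\mathbb R^n\setminus O_k$ are continuous, together with functions
$$0\le\phi_k\in H,\qquad \phi_k\ge k\text{ on }O_k,\qquad\|\phi_k\|_H\le2^{-k}. \tag{8}$$

By (F1) and (F4), $X(E,\mu)$ is isometric to a closed subspace of $L^p(\mathbb R^n;\mathbb R^n)\times L^p(\mu)$. In particular it is reflexive.

**Lemma 1.** *Let $0\le u\in H$ vanish q.e. outside $E\subset\overline B$, and let $w\in H$. There are functions $0\le u_k\le\min(u,k)$, bounded in $H$ and converging to $u$ in $L^p$, such that each $u_k$ vanishes outside a compact subset of $E$ on which $\tilde w$ is continuous. In particular, $X(\Omega,0)=H^{s,p}_0(\Omega)$ for open $\Omega\subset B$.*

*Proof.* Apply (8) to $\tilde u,\tilde w$ and the polar set $\{\tilde u\ne0\}\setminus E$. Put
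$$u_k=(\min(u,k)-1/k-\phi_k)^+.$$
This function vanishes outside the compact set $\{\tilde u\ge1/k\}\setminus O_k\subset E$. The sequence is bounded in $H$ by (F3), and $|u-u_k|\le(u-k)^++\min(u,1/k)+\phi_k\to0$ in $L^p$.

If $E=\Omega$ is open, mollification gives $u_k\in H_0^{s,p}(\Omega)$, and this space is weakly closed. Splitting into positive and negative parts gives $X(\Omega,0)\subset H_0^{s,p}(\Omega)$. The converse inclusion follows from (F4). ∎

## 3. Limits along an ultrafilter

Fix a sequence of relaxed problems, write $X_h=X(E_h,\mu_h)$, and fix a free ultrafilter $\mathcal U$ on $\mathbb N$. **Unless stated otherwise, limits in $h$ are now taken along $\mathcal U$.** Thus bounded sequences in reflexive spaces have weak limits, and precompact sequences have strong limits.

### 3.1. Fields, fluxes and densities

A *field* is a bounded sequence $\mathbf G=(G_h,g_h)$ in $L^p(\mathbb R^n;\mathbb R^n)\times L^p(\mu_h)$. Its norm is given by
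$$\|\mathbf G\|^p=\lim_h\Big(\int|G_h|^pdx+\int|g_h|^pd\mu_h\Big).$$
A *flux* $\mathbf T=(T_h,t_h)$ is defined in the same way with $p'$. A *density* is a bounded sequence $\mathbf k=(k_h,k'_h)$ in $L^1(\mathbb R^n)\times L^1(\mu_h)$. Sequences whose difference tends to zero in norm are identified.

Operations act on each component. For example, $\mathbf T\cdot\mathbf G=(T_h\cdot G_h,t_hg_h)$ and $|\mathbf G|^p$ are densities. A fixed function $\Phi$ on $\mathbb R^n$ is identified with the constant sequence $(\Phi,0)$. We write:

* $\overline{\mathbf G}$ and $\overline{\mathbf T}$ for the weak limits of $G_h$ and $T_h$;
* $\langle\mathbf T,\mathbf G\rangle=\lim_h(\int T_h\cdot G_h\,dx+\int t_hg_h\,d\mu_h)$;
* $[\mathbf k]$ for the weak-* limit of the measures $k_h\,dx+k_h'\,\mu_h$ in $C_0(\mathbb R^n)^*$.

We split $[\mathbf k]$ as in the biting lemma [BC]. Put
$$\ell(\varepsilon)=\lim_h\Big(\sup_{|F|\le\varepsilon}\int_F|k_h|\Big),\qquad\ell=\inf_{\varepsilon>0}\ell(\varepsilon).$$
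Choose $Z_h$ with $|Z_h|\le1/j$ and $\int_{Z_h}|k_h|>\ell-1/j$, for the largest $j\le h$ for which this is possible. Take $Z_h=\emptyset$ if there is no such $j$. Each fixed $j$ is possible for a set of $h$ belonging to $\mathcal U$. Hence $|Z_h|\to0$ and
$$\lim_h\Big(\sup_{|F|\le\varepsilon}\int_{F\setminus Z_h}|k_h|\Big)\le\ell(2\varepsilon)-\ell\longrightarrow0\qquad(\varepsilon\to0). \tag{9}$$
So the weak-* limit of $k_h1_{\mathbb R^n\setminus Z_h}\,dx$ is absolutely continuous. Call its density $P\mathbf k\in L^1(\mathbb R^n)$, and put
$$Q\mathbf k=[\mathbf k]-P\mathbf k\,dx=\lim_h\,(k_h1_{Z_h}dx+k_h'\mu_h).$$
Enlarging $Z_h$, subject to $|Z_h|\to0$, does not change these limits. Therefore $P$ and $Q$ are well defined, linear and positive. The map $P$ ignores the second component.

If $k_h$ is equi-integrable and $k_h'=0$, then $Q\mathbf k=0$. In particular, for $\Phi\in L^p$,
$$P(\mathbf T\cdot\Phi)=\overline{\mathbf T}\cdot\Phi,\qquad Q(\mathbf T\cdot\Phi)=0. \tag{10}$$

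Any positive linear map $L$ from densities to an $L^1$ space satisfies Hölder's inequality:
$$|\mathbf k|\le\mathbf k_1^t\,\mathbf k_2^{1-t}\quad\Longrightarrow\quad|L\mathbf k|\le(L\mathbf k_1)^t(L\mathbf k_2)^{1-t}\qquad(\mathbf k_i\ge0,\ 0<t\le1). \tag{11}$$
Indeed, $x^ty^{1-t}$ is the infimum of $tr^{1-t}x+(1-t)r^{-t}y$ over rational $r>0$. Taking $\Phi=|\overline{\mathbf T}|^{p'-2}\overline{\mathbf T}$ in (10) and using (11), and arguing symmetrically for fields, we get
$$|\overline{\mathbf T}|^{p'}\le P|\mathbf T|^{p'},\qquad|\overline{\mathbf G}|^p\le P|\mathbf G|^p. \tag{12}$$

### 3.2. Sequences satisfying the constraints

Let $\mathbb X$ be the ultraproduct of the $X_h$. It consists of the bounded sequences $\mathbf u=(u_h)$, $u_h\in X_h$, with norm $\lim_h\|u_h\|_{X_h}$, modulo sequences of norm zero. It is a Banach space [He]. The $X_h$ are uniformly convex with a common modulus, so $\mathbb X$ is uniformly convex and hence reflexive.

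Let $\pi\mathbf u\in H$ be the weak limit of $u_h$. By (F1) it is also the strong limit in $L^p$. We call $\mathbf u$ a *lift* of $\pi\mathbf u$. Put
$$V=\pi\mathbb X,\qquad\mathbb X_0=\ker\pi,\qquad J\mathbf u=\big(D(u_h-\pi\mathbf u),\ \tilde u_h\big).$$
With the quotient norm, $V$ is reflexive and embeds continuously in $H$. The map $J$ is linear and bounded, and it is isometric on $\mathbb X_0$. By (6),
$$J(\varphi\mathbf u)=\varphi J\mathbf u\qquad(\varphi\in C_c^\infty). \tag{13}$$
Taking $\varphi=1$ on $\overline B$ shows that no mass of $J\mathbf u$ escapes to infinity. In particular, $\langle\mathbf T,J\mathbf u\rangle=[\mathbf T\cdot J\mathbf u](\mathbb R^n)$.

## 4. The limit domain

The laws $a_h,b_h$ play no role in this section or the next.

For $u\in V$, reflexivity gives a lift $\mathbf u$ minimising $\|J\mathbf u\|$. Put
$$\mathbf K_u=J\mathbf u,\qquad\nu_u=[\,|\mathbf K_u|^p\,],\qquad|u|_*=\|\mathbf K_u\|=\nu_u(\mathbb R^n)^{1/p}.$$
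The norm of $V$ is equivalent to $\|u\|_H+|u|_*$.

**Lemma 2.**

(a) *$\nu_u\le[\,|J\mathbf u'|^p\,]$ for every lift $\mathbf u'$ of $u$. For each Borel set $F$, the map $u\mapsto\nu_u(F)^{1/p}$ is a seminorm. If $u=0$ a.e. on an open set $O$, then $\nu_u(O)=0$.*

(b) *If $u\in H$, $v\in V$ and $|u|\le|v|$, then $u\in V$ and $\nu_u\le C\nu_v$, with $C=C(n,s,p)$.*

(c) *$\nu_u$ vanishes on $\{\tilde u=0\}$ and on polar sets.*

*Proof.* (a) Let $\mathbf u$ be the minimal lift, and let $\varphi\in C_c^\infty$ with $0\le\varphi\le1$. Then $\mathbf u+\varphi(\mathbf u'-\mathbf u)$ is a lift of $u$. By (13), its image under $J$ is $(1-\varphi)\mathbf K_u+\varphi J\mathbf u'$. Minimality and convexity give $\int\varphi\,d\nu_u\le\int\varphi\,d[\,|J\mathbf u'|^p\,]$, which is the first claim.

The second claim follows from the first and Minkowski's inequality. For the third, use the lifts $(1-\varphi)\mathbf u$ with $\varphi\in C_c^\infty(O)$.

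(b) Let $\Theta(t,r)=\max(-|r|,\min(t,|r|))$. For any lift $\mathbf v$ of $v$, put $u_h=\Theta(u,v_h)$. Since $|u_h|\le|v_h|$, (F3) and (F4) give $\mathbf u=(u_h)\in\mathbb X$.

Put $y_h=u_h-u$ and $z_h=v_h-v$. Since $u=\Theta(u,v)$, we have $|y_h|\le|z_h|$. So $\mathbf u$ is a lift of $u$, and $u\in V$.

With $k=2|\delta u|+|\delta v|$ we have $|\delta y_h|\le|\delta z_h|+k$. Hence
$$Sy_h\le Sz_h+\mathcal S\min(k,|\delta y_h|).$$
Since $\mathcal Sk\in L^p$, dominated convergence along a.e. convergent subsequences shows that $\|\mathcal S\min(k,|\delta y|)\|_p\to0$ as $\|y\|_p\to0$. By (F3), $\lim\|Dy_h\|_p\le C\lim\|Dz_h\|_p$. Together with $|\tilde u_h|\le|\tilde v_h|$, this gives $\|J\mathbf u\|\le C\|J\mathbf v\|$.

For $0\le\varphi\in C_c^\infty$ we have $\varphi u_h=\Theta(\varphi u,\varphi v_h)$. The same estimate and (13) therefore give $\|\varphi J\mathbf u\|\le C\|\varphi J\mathbf v\|$. Take $\mathbf v$ minimal and use (a).

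(c) By (b) we may assume $u\ge0$. Take $O_k,\phi_k$ as in (8) for $\tilde u$, and put
$$u_k=\min\Big(u,\ (u-k)^++\min(u,1/k)+\sum_{j\ge k}\phi_j\Big).$$
Then $u_k=u$ a.e. on the open set $O_k\cup\{\tilde u<1/k\}$. By (a),
$$\nu_u(\{\tilde u=0\})\le|u_k|_*^p.$$
The sequence $u_k$ decreases and tends to $0$ in $L^p$. It is bounded in $V$ by (F3) and (b), so it converges weakly to $0$ in $V$.

We finish with a Dini-type argument familiar from potential theory. Given $\varepsilon>0$, Mazur's lemma gives some $k$ and a convex combination $v$ of $u_1,\dots,u_k$ with $|v|_*<\varepsilon$. Since $0\le u_k\le v$, (b) gives $|u_k|_*\le C\varepsilon$. Hence $\nu_u(\{\tilde u=0\})=0$.

The representative $\tilde u$ may be set equal to zero on any polar Borel set. So $\nu_u$ also vanishes on polar sets. ∎

Choose a sequence $v_j\in V$ that is dense in $V$ for the norm of $H$. Choose $c_j>0$ so that $w=\sum c_j|v_j|$ converges in $V$. Define
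$$E=\{\tilde w>0\}\cap\overline B,\qquad\mu=\tilde w^{-p}\,\nu_w|_E .$$
Each $v_j$, and hence each element of $V$, vanishes q.e. outside $E$. The measure $\mu$ is $\sigma$-finite and vanishes on polar sets.

**Proposition 3.** *We have $\nu_u=|\tilde u|^p\mu$ for all $u\in V$, and $V=X(E,\mu)$.*

*Proof.* By Lemma 2(c), $\nu_u$ is concentrated on $E$. For $u,v\in V$, the function $u-\Theta(u,v)$ vanishes on $\{|\tilde u|\le|\tilde v|\}$. Lemma 2 therefore gives $\nu_u=\nu_{\Theta(u,v)}\le C\nu_v$ on that set.

Apply this to $u-rw$ and $\varepsilon w$, with $r$ and $\varepsilon>0$ rational. For every Borel set $F\subset E\cap\{|\tilde u-r\tilde w|\le\varepsilon\tilde w\}$,
$$\big|\nu_u(F)^{1/p}-|r|\,\nu_w(F)^{1/p}\big|\le C\varepsilon\,\nu_w(F)^{1/p}.$$
For each $\varepsilon$, these countably many sets cover $E$. It follows that $\nu_u\ll\nu_w$, with density $|\tilde u/\tilde w|^p$. This proves the formula, and also $V\subset X(E,\mu)$.

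Conversely, let $0\le u\in X(E,\mu)$ and take $u_k$ from Lemma 1. Each $u_k$ is bounded and vanishes outside a compact set on which $\tilde w$ has a positive minimum. So $u_k\le C_kw$, and $u_k\in V$ by Lemma 2(b). Moreover $|u_k|_*^p\le\int\tilde u^p\,d\mu$. Thus $(u_k)$ is bounded in the reflexive space $V$, and $u\in V$. For general $u$, split into positive and negative parts. ∎

## 5. Separating oscillation from concentration

Call a sequence $\mathbf z=(z_h)$ *null* if it is bounded in $H$, is supported in a fixed compact set, and satisfies $\|z_h\|_p\to0$. We do **not** require $z_h\in X_h$. Write $D\mathbf z=(Dz_h,0)$.

Fix $q>\max(p,n/s)$. A null sequence is *regular* if it is also bounded in $H^{s,q}$. In that case $\|z_h\|_\infty\to0$ by (F1).

The next lemma uses the truncation idea behind the decomposition lemma of [FMP].

**Lemma 4.** *Let $\mathbf T$ be a flux and $F$ a measurable set. If $P(\mathbf T\cdot D\mathbf z)=0$ a.e. on $F$ for all regular null sequences, then the same holds for all null sequences.*

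*Proof.* Let $\mathbf z$ be null. Write $z_h=\mathcal Bg_h$, where $g_h$ is bounded in $L^p$ with weak limit $0$. Let $g_h^k=g_h1_{\{|g_h|\le k\}}$, with weak limit $g^k$. Take $\chi\in C_c^\infty$ equal to $1$ on the supports of all $z_h$. Then
$$z_h^k=\chi\,\mathcal B(g_h^k-g^k)$$
is a regular null sequence for each $k$.

Fix $1<r<p$. We have $\|g_h-g_h^k\|_r\le Ck^{1-p/r}$, and the weak limit $-g^k$ obeys the same bound. So $Y_h^k=D(z_h-z^k_h)$ satisfies
$$\|Y_h^k\|_p\le C,\qquad\|Y_h^k\|_r\le Ck^{1-p/r}.$$
Take the sets $Z_h$ of (9) for $|\mathbf T|^{p'}$. By Hölder's inequality they can also be used to compute $P(\mathbf T\cdot\mathbf Y^k)$, which equals $P(\mathbf T\cdot D\mathbf z)$ on $F$. For any open ball $B'$ and any $L>0$,
$$\begin{aligned}\int_{F\cap B'}|P(\mathbf T\cdot D\mathbf z)|&\le\lim_h\int_{B'\setminus Z_h}|T_h||Y^k_h|\\ &\le C_{B'}Lk^{1-p/r}+C\lim_h\Big(\int_{\{|T_h|>L\}\setminus Z_h}|T_h|^{p'}\Big)^{1/p'}.\end{aligned}$$
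Let $k\to\infty$ and then $L\to\infty$, using (9). ∎

Call a flux $\mathbf T$ *balanced* if $\langle\mathbf T,J\mathbf v\rangle=0$ for all $\mathbf v\in\mathbb X_0$. By (13), this implies $[\mathbf T\cdot J\mathbf v]=0$ for all $\mathbf v\in\mathbb X_0$.

The following result says that the constraints do not restrict oscillations on $E$.

**Proposition 5.** *If $\mathbf T$ is balanced and $\mathbf z$ is any null sequence, then $P(\mathbf T\cdot D\mathbf z)=0$ a.e. on $E$.*

*Proof.* By Lemma 4 we may assume that $\mathbf z$ is regular. Define $r$ by $1/r=1/p-1/q$.

Let $\psi\in V$ with $|\psi|\le1$. Truncating any lift gives a lift $(\psi_h)$ with $|\psi_h|\le1$, and then $\psi_h\to\psi$ in $L^r$. By (7), $\mathbf y=(\psi_hz_h)$ belongs to $\mathbb X_0$. Its $L^p(\mu_h)$ norms tend to zero, because $\|z_h\|_\infty\to0$.

For $\varphi\in C_c^\infty$, (7) gives
$$\|S((\psi_h-\varphi)z_h)\|_p\le\|z_h\|_\infty\|S(\psi_h-\varphi)\|_p+\|\psi_h-\varphi\|_r\|Sz_h\|_q .$$
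Now write
$$D(\psi_hz_h)-\psi Dz_h=D((\psi_h-\varphi)z_h)+\big(D(\varphi z_h)-\varphi Dz_h\big)+(\varphi-\psi)Dz_h .$$
By (F3) and (6), the limit of the $L^p$ norm of the left side is at most $C\|\psi-\varphi\|_r$, with $C$ independent of $\varphi$. So this limit is zero. That is, $J\mathbf y=\psi D\mathbf z$.

The products $T_h\cdot Dz_h$ are bounded in $L^{r'}$, so they converge weakly there to $P(\mathbf T\cdot D\mathbf z)$. Since $\mathbf T$ is balanced,
$$\int\psi\,P(\mathbf T\cdot D\mathbf z)\,dx=0.$$
Take $\psi=\varphi\min(w,1)$, for arbitrary $\varphi\in C_c^\infty$ with $|\varphi|\le1$. ∎

Let $R\mathbf k\in L^1(\mu)$ be the density of the part of $Q\mathbf k$ that is absolutely continuous with respect to $\mu$. The map $R$ is linear and positive, so it satisfies (11).

**Proposition 6.** *To each balanced flux $\mathbf T$ there corresponds, linearly, a function $\widehat{\mathbf T}\in L^{p'}(\mu)$ with the following property. If $\mathbf G=\Phi+J\mathbf v$, with $\Phi\in L^p(\mathbb R^n;\mathbb R^n)$, $\mathbf v\in\mathbb X$ and $v=\pi\mathbf v$, then*
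$$[\mathbf T\cdot\mathbf G]=\overline{\mathbf T}\cdot\Phi\,dx+\widehat{\mathbf T}\,\tilde v\,\mu, \tag{14}$$
$$P(\mathbf T\cdot\mathbf G)=\overline{\mathbf T}\cdot\Phi\ \text{ a.e. on }E,\qquad R(\mathbf T\cdot\mathbf G)=\widehat{\mathbf T}\,\tilde v. \tag{15}$$
*Moreover, $\mu$-a.e.,*
$$|\widehat{\mathbf T}|^{p'}\le R|\mathbf T|^{p'},\qquad|\tilde v|^p\le R|\mathbf G|^p. \tag{16}$$

*Proof.* For $v\in V$, the flux $\mathbf L_v=|\mathbf K_v|^{p-2}\mathbf K_v$ is balanced. This is the Euler–Lagrange equation for the minimal lift. One may differentiate under the limit because $G\mapsto|G|^{p-2}G$ is uniformly continuous from bounded subsets of $L^p$ into $L^{p'}$.

The first component of $\mathbf K_v$ is the fractional gradient of a null sequence. So Proposition 5 gives $P|\mathbf K_v|^p=P(\mathbf L_v\cdot\mathbf K_v)=0$ on $E$. Outside $E$ we have $P|\mathbf K_v|^p\,dx\le\nu_v=0$. With Proposition 3 this gives
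$$P|\mathbf K_v|^p=0,\qquad R|\mathbf K_v|^p=|\tilde v|^p. \tag{17}$$

Let $\mathbf T$ be balanced. The measure $\gamma_v=[\mathbf T\cdot J\mathbf v]$ depends only on $v$, and does so linearly. By (11) and (17), $\gamma_v=[\mathbf T\cdot\mathbf K_v]=Q(\mathbf T\cdot\mathbf K_v)$. Young's inequality gives $|\gamma_v|\le\varepsilon[\,|\mathbf T|^{p'}]+C_\varepsilon\nu_v$ for every $\varepsilon>0$, so $\gamma_v\ll\mu$. By (11),
$$\Big|\frac{d\gamma_v}{d\mu}\Big|\le(R|\mathbf T|^{p'})^{1/p'}|\tilde v| .$$
Define $\widehat{\mathbf T}=\tilde w^{-1}\,d\gamma_w/d\mu$. The case $v=w$ is the first inequality in (16). Applying the bound to $v-rw$ gives, $\mu$-a.e. and for all rational $r$,
$$\Big|\frac{d\gamma_v}{d\mu}-r\tilde w\,\widehat{\mathbf T}\Big|\le(R|\mathbf T|^{p'})^{1/p'}|\tilde v-r\tilde w| .$$
Letting $r\to\tilde v(x)/\tilde w(x)$ at each point yields $\gamma_v=\widehat{\mathbf T}\tilde v\mu$. With (10), this is (14).

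The first identity in (15) follows from (10) and Proposition 5. The second follows from the first and (14), since $\mu$ is concentrated on $E$.

Finally, by (15), $R(\mathbf L_v\cdot\mathbf G)$ depends on $\mathbf G$ only through $v$. Hence
$$|\tilde v|^p=R(\mathbf L_v\cdot\mathbf K_v)=R(\mathbf L_v\cdot\mathbf G)\le|\tilde v|^{p-1}(R|\mathbf G|^p)^{1/p},$$
which is the second inequality in (16). ∎

## 6. Compactness

For a field $\mathbf G$, define the flux $\mathcal A\mathbf G=(a_h(\cdot,G_h),b_h(\cdot,g_h))$. By (3) and Hölder's inequality, $\mathcal A$ is well defined and continuous. It is monotone, and
$$\|\mathcal A\mathbf G\|\le C(1+\|\mathbf G\|^{p-1}),\qquad\langle\mathcal A\mathbf G,\mathbf G\rangle\ge\alpha^{-1}\|\mathbf G\|^p-\|m\|_1 .$$

An *equilibrium with data* $(\Phi,u)\in L^p(\mathbb R^n;\mathbb R^n)\times V$ is a field $\mathbf G=\Phi+J\mathbf u$ such that $\pi\mathbf u=u$ and $\mathcal A\mathbf G$ is balanced.

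Equilibria exist for all data. Indeed, the map
$$\mathbb X_0\to\mathbb X_0^*,\qquad\mathbf z\mapsto\langle\mathcal A(\Phi+\mathbf K_u+J\mathbf z),J\,\cdot\,\rangle,$$
is continuous, monotone and coercive. Such a map on a reflexive space, separable or not, is onto by the Browder–Minty theorem [Mi]. The zero field is an equilibrium with data $(0,0)$.

**Step 1: the structure conditions pass to the limit.** Let $\mathbf G_i$, $i=1,2$, be equilibria with data $(\Phi_i,u_i)$, and let $\mathbf T_i=\mathcal A\mathbf G_i$. Put
$$\mathbf d=(\mathbf T_1-\mathbf T_2)\cdot(\mathbf G_1-\mathbf G_2)\ge0,\qquad\mathbf e=m+\mathbf T_1\cdot\mathbf G_1+\mathbf T_2\cdot\mathbf G_2 .$$
Apply Proposition 6 to $\mathbf T_1-\mathbf T_2$ and $\mathbf G_1-\mathbf G_2$. On $E$ use (15). Outside $E$ use (14) and $P\mathbf d\,dx\le[\mathbf d]$. We obtain
$$0\le P\mathbf d\le(\overline{\mathbf T}_1-\overline{\mathbf T}_2)\cdot(\Phi_1-\Phi_2)\quad\text{a.e. in }\mathbb R^n,$$
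$$0\le R\mathbf d=(\widehat{\mathbf T}_1-\widehat{\mathbf T}_2)(\tilde u_1-\tilde u_2)\quad\mu\text{-a.e.}$$
The same comparison with the zero equilibrium shows that $\overline{\mathbf T}_i\cdot\Phi_i\ge0$, $\widehat{\mathbf T}_i\tilde u_i\ge0$, and
$$P\mathbf e\le m+\overline{\mathbf T}_1\cdot\Phi_1+\overline{\mathbf T}_2\cdot\Phi_2,\qquad R\mathbf e=\widehat{\mathbf T}_1\tilde u_1+\widehat{\mathbf T}_2\tilde u_2 .$$
By (2),
$$|\mathbf G_1-\mathbf G_2|^p\le\alpha\,\mathbf e^{1-\theta}\mathbf d^\theta,\qquad|\mathbf T_1-\mathbf T_2|^{p'}\le\beta\,\mathbf e^{1-\sigma}\mathbf d^\sigma .$$
Apply $P$ to these inequalities, using (11) and (12). Then apply $R$, using (11) and (16). We conclude:

* the pairs $(\Phi_i(x),\overline{\mathbf T}_i(x))$, $i=1,2$, are $m(x)$-compatible for a.e. $x\in\mathbb R^n$;
* the pairs $(\tilde u_i(x),\widehat{\mathbf T}_i(x))$, $i=1,2$, are $0$-compatible for $\mu$-a.e. $x$.

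**Step 2: definition of $a$ and $b$.** For $\xi\in\mathbb Q^n$, choose an equilibrium with data $(\exp(-|x|)\xi,0)$, and call its flux $\mathbf T^\xi$. For $r\in\mathbb Q$, choose one with data $(0,rw)$, and call its flux $\mathbf S^r$. For zero data choose the zero field. Set
$$a(x,\exp(-|x|)\xi)=\overline{\mathbf T^\xi}(x),\qquad b(x,r\tilde w(x))=\widehat{\mathbf S^r}(x).$$
Discard a Lebesgue null set for $a$ and a $\mu$-null set for $b$. By Step 1 and (3), these maps are locally uniformly continuous on dense subsets of $\mathbb R^n$ and $\mathbb R$. Their continuous extensions are measurable in $x$, and are $m(x)$-admissible and $0$-admissible respectively. So $(a,b,E,\mu)$ is a relaxed problem.

Now compare an arbitrary equilibrium $\mathbf G$, with data $(\Phi,u)$, with these countably many equilibria. Step 1 and (3) give
$$\overline{\mathcal A\mathbf G}=a(\cdot,\Phi),\qquad\widehat{\mathcal A\mathbf G}=b(\cdot,\tilde u). \tag{18}$$
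If all $a_h,b_h$ are linear, the equilibria form a vector space. Then (18) shows that $a,b$ are linear, which is property 3 of Theorem A.

**Step 3: convergence along $\mathcal U$.** Let $u_h$ solve the $h$-th problem with datum $f$. By (3) these solutions define an element $\mathbf u\in\mathbb X$. Put $u=\pi\mathbf u$ and $\mathbf G=(Du_h,\tilde u_h)=Du+J\mathbf u$. The equations give
$$\langle\mathcal A\mathbf G,\ Dv+J\mathbf v\rangle=\langle f,v\rangle\qquad(\mathbf v\in\mathbb X,\ v=\pi\mathbf v).$$
Taking $\mathbf v\in\mathbb X_0$ shows that $\mathbf G$ is an equilibrium with data $(Du,u)$. For general $\mathbf v$, (14) and (18) turn this identity into (4), for all $v\in V=X(E,\mu)$. So $u$ is the solution of the limit problem. By (18), $a_h(\cdot,Du_h)\rightharpoonup a(\cdot,Du)$.

**Step 4: an ordinary subsequence.** The space $H^*$ is separable, and the weak topologies of $H$ and $L^{p'}$ are metrisable on bounded sets. So there is a subsequence along which the convergences of Step 3 hold in the ordinary sense for a countable dense set of data $f$.

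Let $u^1,u^2$ solve any one relaxed problem, with data $f^1,f^2$ in a bounded set. Testing with $u^1-u^2$ and using (2) and Hölder's inequality gives
$$\|Du^1-Du^2\|_p^p\le C\|f^1-f^2\|^\theta,\qquad\|a(\cdot,Du^1)-a(\cdot,Du^2)\|_{p'}^{p'}\le C\|f^1-f^2\|^\sigma,$$
with $C$ independent of the problem. The convergence therefore extends to all $f\in H^*$. This proves the compactness statement of Theorem A.

## 7. Identification of the limit

### 7.1. On the set $E$

We compare with local solutions, as in Tartar's method of oscillating test functions.

**Proposition 7.** *Let $U$ be a bounded open set and $g\in W^{-1,p'}(U)$. Let $v_h\in W_0^{1,p}(U)$, extended by zero, solve $-\operatorname{div}a_h(x,\nabla v_h)=g$ in $U$, and let $v$ be the weak limit. Put $\mathbf G'=(\nabla v_h,0)$ and $\mathbf T'=\mathcal A\mathbf G'$. Then $\overline{\mathbf T'}=a(\cdot,\nabla v)$ a.e. on $E\cap U$. Moreover, every equilibrium $\mathbf G$ with data $(\Phi,u)$ satisfies*
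$$P\big((\mathcal A\mathbf G-\mathbf T')\cdot(\mathbf G-\mathbf G')\big)=\big(a(\cdot,\Phi)-\overline{\mathbf T'}\big)\cdot(\Phi-\nabla v)\quad\text{a.e. on }E\cap U. \tag{19}$$

*Proof.* Let $\mathbf z$ be a regular null sequence. By (F2), $Dz_h=\nabla\zeta_h$, where we normalise $\zeta_h$ to have mean zero on a ball containing $U$. On that ball, $\zeta_h\to0$ weakly in $W^{1,p}$ and strongly in $L^p$. For $\varphi\in C_c^\infty(U)$,
$$\int\varphi\,T_h'\cdot Dz_h=\langle g,\varphi\zeta_h\rangle-\int\zeta_h\,T_h'\cdot\nabla\varphi\longrightarrow0 .$$
The products $T'_h\cdot Dz_h$ are equi-integrable, so $P(\mathbf T'\cdot D\mathbf z)=0$ on $U$. By Lemma 4 this holds for every null sequence.

By (F2) there are $y_h\in H$ with $Dy_h=\nabla(v_h-v)$ and $\|y_h\|_p\to0$. Take $\chi\in C_c^\infty$ equal to $1$ on $U$. Then $(\chi y_h)$ is null, and $D(\chi y_h)-\nabla(v_h-v)\to0$ in $L^p$ by (6). So, up to an error tending to zero in $L^p$, the first component of $\mathbf G-\mathbf G'$ is $\Phi-\nabla v+Dz_h$ for a null sequence $\mathbf z$. Formula (19) now follows from the previous paragraph, Proposition 5, (10) and (18).

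Choose $\Phi=\nabla v$, so that the right side of (19) vanishes. By (2) and (11), $P|\mathcal A\mathbf G-\mathbf T'|^{p'}=0$ on $E\cap U$. By (12), $\overline{\mathbf T'}=a(\cdot,\nabla v)$ there. ∎

To prove property 1 of Theorem A, take $v\in C_c^\infty(U)$ and $g=-\operatorname{div}a^{\rm cl}(x,\nabla v)$. Proposition 7 gives $a^{\rm cl}(\cdot,\nabla v)=a(\cdot,\nabla v)$ on $E\cap U$. Now let $v=\xi\cdot x$ on a sequence of open sets exhausting $U$, with $\xi\in\mathbb Q^n$.

### 7.2. Where the domains are absent

For a fixed domain $\Omega$, [KS, Lemma 2.12] gives compactness of fractional gradients away from $\overline\Omega$. The next lemma works on any measurable set, including a boundary of positive measure. Its proof combines a Hardy inequality with the classical idea of the Marcinkiewicz integral.

**Lemma 8.** *Let $F$ be bounded and measurable, and let $\mathbf z$ be a null sequence with $|F\cap\{z_h\ne0\}|\to0$. Then $Dz_h\to0$ in $L^1(F)$.*

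*Proof.* Suppose not. Then there is an ordinary subsequence along which
$$\int_F|Dz_h|\ge c>0,\qquad\|z_h\|_1\to0,\qquad\sum_h|F\cap\{z_h\ne0\}|<\infty .$$
Fix a small $\varepsilon>0$. There is $F'\subset F$ with $|F\setminus F'|<\varepsilon$ on which $z_h=0$ for all large $h$. By the Lebesgue density theorem and Egorov's theorem, there are a compact set $K\subset F'$ with $|F\setminus K|<2\varepsilon$ and a number $r_0>0$ such that
$$|F'\cap B_r(x)|\ge\tfrac12|B_r|\qquad(x\in K,\ r\le r_0).$$
Put $\rho=\operatorname{dist}(\cdot,K)$. If $0<\rho(y)<r_0$ and $2\rho(y)\le r\le4\rho(y)$, then $z_h$ vanishes on a fixed proportion of $B_r(y)$. The definition of $S$ gives
$$|z_h(y)|\le C\rho(y)^s\,Sz_h(y). \tag{20}$$

Let $\eta_t$ be a standard mollifier. The function $D\eta_1$ is bounded and is $O(|x|^{-n-s})$ at infinity. By scaling, $|D\eta_t(x)|\le C|x|^{-n-s}$ uniformly in $t$. Since $\eta_t*Dz_h=(D\eta_t)*z_h$, letting $t\to0$ gives
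$$|Dz_h(x)|\le C\int\frac{|z_h(y)|}{|x-y|^{n+s}}\,dy\quad\text{for a.e. }x.$$
Integrate over $K$, where $z_h=0$, and use (20). For $0<t<r_0$,
$$\int_K|Dz_h|\le C\int_{\mathbb R^n\setminus K}\frac{|z_h|}{\rho^s}\le C\,|\{0<\rho<t\}|^{1/p'}\|Sz_h\|_p+Ct^{-s}\|z_h\|_1 .$$
Letting $h\to\infty$ and then $t\to0$ shows that $\int_K|Dz_h|\to0$. But $\int_{F\setminus K}|Dz_h|\le C\varepsilon^{1/p'}$, which is a contradiction for small $\varepsilon$. ∎

Let $F$ be as in property 2, and take an equilibrium with data $(\xi1_F,0)$. Its first component is $G_h=\xi1_F+Dz_h$, where $\mathbf z$ is null and $z_h=0$ a.e. outside $E_h$. By Lemma 8, $G_h\to\xi$ in $L^1(F)$.

By (3), $a_h(\cdot,G_h)-a_h(\cdot,\xi)$ is bounded in $L^{p'}(F)$ and tends to zero in measure on $F$. So it tends to zero weakly, and (18) gives, along $\mathcal U$,
$$a_h(\cdot,\xi)\rightharpoonup a(\cdot,\xi)\quad\text{in }L^{p'}(F). \tag{21}$$
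This proves property 2 and completes the proof of Theorem A. ∎

## 8. Proof of Theorem B

Take $B\supset\Omega$, $E_h=\Omega$ and $\mu_h=0$. Then $V=H_0^{s,p}(\Omega)$, and constant lifts show that $\mu=0$. Since $w\in V$ and $C_c^\infty(\Omega)\subset V$, we have $E=\Omega$ up to a polar set. So Theorem A gives compactness.

**Uniqueness.** Suppose that $a,a'\in\mathcal M$ give the same solutions and fluxes for all $f$. Every $\psi\in C_c^\infty(\Omega)$ is a solution for some $f$, so $a(\cdot,D\psi)=a'(\cdot,D\psi)$ a.e.

For each $x\in\mathbb R^n$, the linear map $\psi\mapsto D\psi(x)$ is continuous for the $C^1$ norm. It is also onto $\mathbb R^n$. Indeed, if $\xi\cdot D\psi(x)=0$ for all $\psi\in C_c^\infty(\Omega\setminus\{x\})$, then $\xi\cdot(y-x)=0$ for all $y\in\Omega$, so $\xi=0$.

As $\psi$ ranges over a countable $C^1$-dense subset of $C_c^\infty(\Omega)$, the values $D\psi(x)$ are therefore dense in $\mathbb R^n$ for every $x$. Hence $a=a'$, which completes part 1.

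**Part 2.** For each free ultrafilter $\mathcal U$, let $a^{\mathcal U}$ be the map constructed in §6. Along $\mathcal U$ we have both of the following:

* $a_h$ $H^s$-converges to $a^{\mathcal U}$, by Step 3;
* $a_h$ converges to $a^{\mathcal U}$ in the classical H-sense on $\Omega$, by Proposition 7 with $U=\Omega$, and weakly outside $\Omega$, by (21).

Each of these two statements determines its limit uniquely. If either holds for the whole sequence with limit $a$, then $a^{\mathcal U}=a$ for every $\mathcal U$. The other then holds along every free ultrafilter with limit $a$, and hence in the ordinary sense.

For the same reason it suffices to prove parts 3 and 4 along $\mathcal U$.

**Part 3.** The sequence $z_h=u_h-u$ belongs to $\mathbb X_0$. Put
$$d_h=(a_h(\cdot,Du_h)-a_h(\cdot,Du))\cdot Dz_h\ge0.$$
The flux of the solutions is balanced, so $[\mathbf d]=-[\mathcal A(Du)\cdot D\mathbf z]$.

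Since $|a_h(\cdot,Du)|^{p'}\le C(m+|Du|^p)$, the products $a_h(\cdot,Du)\cdot Dz_h$ are weakly precompact in $L^1$. By Lemma 8 they tend to zero locally in measure outside $\Omega$. Hence $[\mathbf d](\mathbb R^n\setminus\Omega)=0$.

The set $\mathbb R^n\setminus\Omega$ is closed, and by (13) no mass of $d_h$ escapes to infinity. So $\int_{\mathbb R^n\setminus\Omega}d_h\to0$. The first inequality in (2) and Hölder's inequality give the claim.

**Part 4.** Apply (19) with $\mathbf G=(Du_h,0)$ and $v_h=\sum_i\xi_iv_h^i$, for $\xi\in\mathbb Q^n$. This gives
$$P\big(|Du_h-C_h\xi|^2\big)\le C|Du-\xi|^2\quad\text{a.e. on }\Omega'.$$
The functions $k_h=1_{\Omega'}|Du_h-C_hDu|$ are equi-integrable, and on $\Omega'$ they satisfy $k_h\le|Du_h-C_h\xi|+|C_h||Du-\xi|$. By (11),
$$P\mathbf k\le\big(C+(P|C_h|^2)^{1/2}\big)|Du-\xi|\quad\text{a.e. on }\Omega'.$$
This holds for all rational $\xi$, so $P\mathbf k=0$. Hence $\int k_h\to0$. ∎

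## 9. Proof of Theorem C

Elements of $W$ vanish on a fixed set of positive measure. So $\|D\phi\|_{L^2(\mathbb T^n)}$ is an equivalent norm on $W$, and (5) is well posed.

**The limit domain.** Fix any free ultrafilter. A smooth cutoff splits each element of $\mathbb X$ into a part in $H_0^s(\Omega_0)$ and a part in $H_0^s(\Omega_1\cap h^{-1}\omega)$. The second part converges strongly in $L^2$ and vanishes outside $h^{-1}\omega$. The indicator of $\mathbb R^n\setminus h^{-1}\omega$ converges weakly-* to a positive constant, so the limit of the second part is zero.

Thus $V=H_0^s(\Omega_0)$. As in §8, $\mu=0$ and $E=\Omega_0$ up to a polar set. Properties 1 and 2 of Theorem A, together with classical periodic homogenisation, identify the coefficient outside $\Omega_1$.

**The coefficient on $\Omega_1$.** Let $\eta\in C_c^\infty(\Omega_1)$. The commutator $\mathcal K\psi=D(\eta\psi)-\eta D\psi$ has kernel $c_{n,s}(\eta(y)-\eta(x))(y-x)|y-x|^{-n-s-1}$. This kernel is bounded by
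$$C\min(|x-y|,1)\,|x-y|^{-n-s}\,\big(1_{\Omega_1}(x)+1_{\Omega_1}(y)\big).$$
Use Young's convolution inequality near $\Omega_1$, and sum over unit cubes far from it. This gives
$$\|\mathcal K\psi\|_{L^2(\mathbb R^n)}\le C\sup_{j\in\mathbb Z^n}\|\psi\|_{L^2(j+[0,1]^n)}. \tag{22}$$
The kernel bound is symmetric, so (22) also holds for the transpose of $\mathcal K$.

Put $z_h=h^{-s}\eta\,\phi_\xi(h\,\cdot)$ and $T=A(\xi+D\phi_\xi)$. Apply (22) to smooth approximations of $\phi_\xi$ supported in $\omega$. We get $z_h\in X_h$ and
$$\|Dz_h-\eta\,(D\phi_\xi)(h\,\cdot)\|_2\le Ch^{-s}.$$
So $\mathbf z\in\mathbb X_0$, and the field $\mathbf G=\eta\xi+J\mathbf z$ has flux $\mathcal A\mathbf G=(\eta\,T(h\,\cdot),0)$.

Let $v\in C_c^\infty(\Omega_h)$. The periodisation of $(\eta v)(\cdot/h)$ belongs to $W$, and $D$ commutes with periodisation. So (5) gives $\int T(hx)\cdot D(\eta v)\,dx=0$. By the transposed form of (22),
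$$\Big|\int\eta\,T(hx)\cdot Dv\,dx\Big|=\Big|\int T(hx)\cdot\mathcal Kv\,dx\Big|\le C\|v\|_2 .$$
This extends to all $v\in X_h$, so $\mathcal A\mathbf G$ is balanced. By (18), $a(\cdot,\eta\xi)=\eta A^\omega\xi$. Hence the coefficient on $\Omega_1$ is $A^\omega$. The limit does not depend on the ultrafilter, so the whole sequence converges.

**The strict inequalities.** Let $\kappa(y)=(2+\cos2\pi y_1)^{-1}$ and $A=\kappa I$. The harmonic mean of $\kappa$ is $1/2=A^{\rm hom}_{11}$, and its mean is $1/\sqrt3$. By symmetry of $A$,
$$A^\omega_{11}=\min_{\phi\in W}\int_{\mathbb T^n}\kappa\,|e_1+D\phi|^2 .$$

Since $D\phi$ has mean zero, the Cauchy–Schwarz inequality gives $A_{11}^\omega\ge1/2$. Equality would force $D\phi=\frac12\cos(2\pi y_1)e_1$ for the minimiser, that is, $\phi=c_0+c_1\sin2\pi y_1$ with $c_1\ne0$. Such a function cannot vanish on a set of positive measure, so it is not in $W$.

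The choice $\phi=0$ gives $A_{11}^\omega\le1/\sqrt3$. Equality would make $0$ a minimiser, so $e_1\cdot D\kappa=0$ on $\omega$. But the Fourier coefficients of $e_1\cdot D\kappa$ decay exponentially and are not all zero. It is therefore a nonzero real-analytic function, and it cannot vanish on an open set. ∎
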